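\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Sharp Poisson approximation for Robinson--Schensted]{Sharp Poisson approximation\\ for the Robinson--Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bottom $k$ rows of the Plancherel growth process within $T\sqrt n$ steps of time $n$. Marciniak, Ma\'slanka and \'Sniady proved that for fixed $k$ and $T$ these rows grow asymptotically as independent Poisson processes. We show that the total variation error of this approximation has the exact order $\min(1,Tk^{7/6}n^{-1/3})$, uniformly in $k\geq1$ and $T\geq1$. We also find the exact order of the error when the final Young diagram is recorded as well. This disproves a conjecture of the same authors.
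\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}

Young diagrams are drawn in the French convention, and the rows of $\lambda=(\lambda_0,\lambda_1,\dots)$ are numbered from $0$. We write $|\lambda|$ for the number of boxes, $d_\lambda$ for the number of standard tableaux of shape $\lambda$, and $\lambda\pm e_r$ for the sequence in which $\lambda_r$ is replaced by $\lambda_r\pm1$.

The total variation distance between two laws, or between the laws of two random variables, is denoted by $\delta$. The letters $c,C$ stand for positive absolute constants which may change from line to line. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

\subsection{Plancherel growth process}

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$. Let $P^{(n)}$ be the insertion tableau which the Robinson--Schensted algorithm associates to $(\xi_1,\dots,\xi_n)$, and let $\lambda^{(n)}$ be its shape. The Markov chain $\lambda^{(0)}\nearrow\lambda^{(1)}\nearrow\cdots$ is the \emph{Plancherel growth process}. Each path from the empty diagram to a diagram $\lambda$ with $n$ boxes has probability $d_\lambda/n!$, so $\lambda^{(n)}$ has the \emph{Plancherel distribution} $d_\lambda^2/n!$. Background can be found in \cite{Rom}.

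\subsection{The main result: the exact range of the Poisson limit theorem}

For $k\geq1$ and $t\in\R$ put
\[
\Delta_n(t)=\big(\lambda^{(n_t)}_r-\lambda^{(n)}_r\big)_{0\leq r<k},
\qquad n_t=\max\big(n+\lfloor t\sqrt n\rfloor,0\big).
\]
Let $\mathbf N(t)$, $t\in\R$, be a vector of $k$ independent two-sided Poisson processes of unit intensity, with $\mathbf N(0)=0$. Marciniak, Ma\'slanka and \'Sniady \cite[Theorem~1.1]{MMS} proved that for fixed $k$ the finite-dimensional marginals of $\Delta_n$ converge to those of $\mathbf N$. Their theorem gives no rate. We let the number of rows and the time window depend on $n$ in an arbitrary way, and determine the error up to a constant factor.

\begin{theorem}\label{thm:main}
For all $n$ larger than an absolute constant, all integers $k\geq1$ and $1\leq d\leq n^{1/6}$, and all real $T\geq1$,
\[
\sup_{t_1,\dots,t_d\in[-T,T]}
\delta\Big(\big(\Delta_n(t_i)\big)_{i\leq d},\ \big(\mathbf N(t_i)\big)_{i\leq d}\Big)
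\asymp\min\Big(1,\ \frac{T\,k^{7/6}}{n^{1/3}}\Big).
\]
\end{theorem}

Thus on a fixed window the Poisson limit theorem holds if and only if $k=o(n^{2/7})$. For a fixed number of rows it holds if and only if the window consists of $o(n^{5/6})$ steps. In the setting of \cite{MMS} the rate of convergence is $n^{-1/3}$.

The proof is in Section~\ref{sec:proofmain}. It rests on Theorem~\ref{thm:word}, which gives the same order for the entire trajectory of the rows.

\subsection{The multi-line Hammersley process}

The entries in the rows of $P^{(n)}$ are the particle positions in the discrete-time multi-line Hammersley process. We obtain a quantitative form of \cite[Corollary~1.4]{MMS} in which the number of lines may grow.

\begin{corollary}\label{cor:ham}
Fix $0<w<1$. For $k\geq1$ and $T\geq1$ consider the random sets
\[
\big\{\sqrt n\,(x-w):\ x\text{ is an entry in row $r$ of }P^{(n)}\big\}\cap[-T,T],
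\qquad 0\leq r<k.
\]
Their joint law is within total variation distance $C_wTk^{7/6}n^{-1/3}$ of the law of $k$ independent Poisson point processes on $[-T,T]$ with intensity $1/\sqrt w$. The constant $C_w$ depends only on $w$.
\end{corollary}

\subsection{The idea behind the proof}

Put $\rho=k^{1/3}n^{-1/6}$. Given the current diagram, the probability of growth in a typical row $r<k$ differs from $n^{-1/2}$ by a relative error of order $\rho$. Summing the squares of these errors proves the Poisson limit on a fixed window only for $k=o(n^{1/5})$. This range turns out to be optimal if the final diagram is observed.

To go further we show that the errors of order $\rho$ cannot be seen from the increments alone. We start the observation at a slightly random time and reveal everything except the length of one row. The conditional law of the hidden length is proportional to the product of two vectors of norm at most one. A Lyapunov function shows that these vectors stay almost parallel, and its dissipation controls the relative entropy. The necessary input is a bound of order $\rho^2$ for the second differences of the square root of the Plancherel measure. The lower bounds come from the correlation between the growth of a row and its distance to the next row.

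\subsection{The link with earlier work}

The Poisson limit for a single row is due to Aldous and Diaconis \cite[Theorem~5(b)]{AD}. The extension to several rows in \cite{MMS} is based on the observation that a Cauchy--Schwarz inequality of Vershik and Kerov \cite{VK} is asymptotically saturated. Our inequality \eqref{eq:first} is a form of that observation. The scale on which the Poisson behavior ends, and the rate of convergence, are asked for in \cite[Section~1.11 and Problem~3.2]{MMS}.

The closest quantitative result known to us concerns another model. Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} showed that the increments of exponential last passage percolation in a box of side $sN^{2/3}$, at distance $N$ from the origin, are within total variation distance $O(s^{3/8})$ of the stationary ones. See \cite{BF} for related coalescence estimates. This is analogous to the case $k=1$, $s=Tn^{-1/3}$, where we obtain the exact order $s$.

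Studying one line conditionally on the others is in the spirit of the Gibbs resampling of Corwin and Hammond \cite{CH}. Dauvergne \cite{Dau} used such resampling to compare a fixed number of Airy lines with Brownian motions. We also use the determinantal structure of the Poissonized Plancherel measure \cite{BOO,Joh}, in the form given by Okounkov \cite{Oko}. The coupling in Lemma~\ref{lem:shift} is built from Bender--Knuth involutions and was suggested by the jeu de taquin coupling of Romik and \'Sniady \cite{RS}.

\section{Estimates for the total variation distance}

\subsection{Total variation distance and relative entropy}

We write $D$ for the relative entropy. We use its chain rule, Pinsker's inequality $2\delta^2\leq D$, and the inequality $\E_Pg\leq D(P\|Q)+\log\E_Qe^g$. We also use the bound of Barbour and Hall \cite{BH},
\begin{equation}\label{eq:BH}
\delta\big(\Bin(b,q),\Pois(bq)\big)\leq q.
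\end{equation}

Let $h(z)=z\log z-z+1$. This function is convex, and for $b,z\geq0$
\begin{equation}\label{eq:h}
\frac{(z-1)^2}{2\max(1,z)}\leq h(z)\leq(z-1)^2,
\qquad h(bz)\leq 2b\,h(z)+(b-1)^2.
\end{equation}
The last inequality follows from $h(bz)=bh(z)+bz\log b-b+1$ and Young's inequality $z\log b\leq h(z)+b-1$.

For $kp\leq 1$ let $Q_p$ be the law on the alphabet $\{0,\dots,k-1,\infty\}$ which gives mass $p$ to each finite letter.

\begin{lemma}\label{lem:letter}
If $0<kp\leq\frac12$, then every law $P$ on this alphabet satisfies
\[ D(P\|Q_p)\leq5p\sum_{r<k}h\big(P(r)/p\big). \]
\end{lemma}

\begin{proof}
Let $\Sigma=p\sum_{r<k}h(P(r)/p)$ and $z=\sum_{r<k}P(r)/(kp)$. By convexity $kp\,h(z)\leq\Sigma$. Since $kp\max(1,z)\leq1$, \eqref{eq:h} gives
\[
D(P\|Q_p)-\Sigma=(1-kp)\,h\Big(\frac{1-kpz}{1-kp}\Big)
\leq2(kp)^2(z-1)^2\leq4kp\,h(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:test}
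For each $C_0\geq1$ there is $c_0>0$ with the following property. Let $P,Q$ be laws on a finite set, let $S$ be a real function on it, and let $0<\eps\leq c_0$. If
\[
D(P\|Q)\leq C_0\eps^2,\qquad \E_Q\big[S^4+e^{2S}\big]\leq C_0,\qquad \E_PS-\E_QS\geq\eps/C_0,
\]
then the laws of $S$ under $P$ and under $Q$ are at distance at least $c_0\eps$.
\end{lemma}

\begin{proof}
Call this distance $\delta$. Let $A\geq1$, $g=S\ind_{|S|>A}$ and $s=A\eps\leq1$. From $e^x\leq1+x+x^2e^{x_+}$ we get
\[
s(\E_Pg-\E_Qg)\leq D(P\|Q)+s^2A^{-2}\,\E_Q\big[S^4e^{S_+}\big]\lesssim C_0\eps^2.
\]
Hence $\eps/C_0\leq2A\delta+CC_0\eps/A$. Take for $A$ a large multiple of $C_0^2$.
\end{proof}

\subsection{Growth of rows in the Plancherel growth process}

Let $R^{(n)}$ be the index of the row of the box $\lambda^{(n)}/\lambda^{(n-1)}$ if this index is smaller than $k$, and let $R^{(n)}=\infty$ otherwise. For integers $m,\ell$ put
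\[ W_m=\big(R^{(m+1)},\dots,R^{(m+\ell)}\big). \]
Let $\overline W$ consist of $\ell$ independent letters with law $Q_{1/\sqrt m}$. Let $\overline\lambda$ be a copy of $\lambda^{(m+\ell)}$ independent of $\overline W$.

\begin{theorem}\label{thm:word}
Let $m$ be larger than an absolute constant, $1\leq k\leq\sqrt m$ and $\ell\geq\frac12\sqrt m$. Put
\[
\eps_1=\frac{\ell\,k^{7/6}}{m^{5/6}},\qquad
\eps_2=\Big(\frac{\ell\,k^{5/3}}{m^{5/6}}\Big)^{1/2}.
\]
Then
\begin{align}
\delta\big(W_m,\overline W\big)&\asymp\min(1,\eps_1),\label{eq:A}\\
\delta\big((W_m,\lambda^{(m+\ell)}),(\overline W,\overline\lambda)\big)&\asymp\min(1,\eps_2).\label{eq:B}
\end{align}
There is an absolute constant $c_1>0$ such that for $\eps_1\leq c_1$ the lower bound in \eqref{eq:A} holds already for the vectors which count the occurrences of each letter.
\end{theorem}

For fixed $k$ and $\ell=O(\sqrt m)$, the distance \eqref{eq:B} was shown to be $o(\ell/\sqrt m)$ in \cite[Theorem~2.2]{MMS}, and was conjectured to be $O(\ell m^{-5/6})$ in \cite[Conjecture~2.3]{MMS}. That conjecture is false: for $\ell=\lceil\sqrt m\rceil$ the order is $m^{-1/6}$ rather than $m^{-1/3}$. By \eqref{eq:A}, the conjectured order is correct for $\frac12\sqrt m\leq\ell\leq m^{5/6}$ once the diagram is omitted. We do not determine the order for $\ell=o(\sqrt m)$.

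Theorem~\ref{thm:word} is proved in Section~\ref{sec:proofword}. In the rest of Section~2 we write
\[
p=m^{-1/2},\qquad T=\ell p\geq\tfrac12,\qquad \rho=k^{1/3}m^{-1/6},
\]
so that $\eps_1=T\sqrt k\,\rho^2$ and $\eps_2^2=Tk\rho^2$. Until Section~\ref{sec:proofword} we assume that $m$ is large and that
\begin{equation}\label{eq:standing}
T\rho^2\leq c_*.
\end{equation}
The absolute constant $c_*\leq\frac1{10}$ will be chosen in Lemma~\ref{lem:lower}. No constant appearing before that lemma depends on it. Note that
\[
m^{-1/3}\leq\rho^2\leq2c_*,\qquad kp=\rho^3\leq\tfrac12,\qquad \ell/m\leq c_*\rho.
\]

\subsection{Asymptotics of the transition probabilities}

Let $\psi(\lambda)=d_\lambda/\sqrt{|\lambda|!}$, and let $\psi$ vanish on sequences which are not Young diagrams. For a diagram $\lambda$ with $n\geq1$ boxes define
\[
u_r=\frac{\psi(\lambda+e_r)}{\psi(\lambda)},\quad
v_r=\frac{\psi(\lambda-e_r)}{\psi(\lambda)},\quad
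p_r=\frac{u_r}{\sqrt{n+1}},\quad q_r=\frac{v_r}{\sqrt n},\quad
G_r=\lambda_r-\lambda_{r+1}.
\]
Given $\lambda^{(n)}=\lambda$, the next box lies in row $r$ with probability $p_r$, and the most recent box lies in row $r$ with probability $q_r$. In particular $\sum_rp_r=\sum_rq_r=1$.

Put $x_t=\lambda_t-t$. For every large $N$ we have the Frobenius formula $d_\lambda/n!=\prod_{s<t<N}(x_s-x_t)/\prod_{t<N}(x_t+N-1)!$. It gives
\begin{equation}\label{eq:frob}
p_s=\frac1{x_s+N}\prod_{\substack{t<N\\t\neq s}}\Big(1+\frac1{x_s-x_t}\Big),\qquad
q_s=\frac{x_s+N-1}{n}\prod_{\substack{t<N\\t\neq s}}\Big(1-\frac1{x_s-x_t}\Big).
\end{equation}

Let $\E_n$ denote the expectation of a function of $\lambda^{(n)}$, and let
\[ \gamma_r(n)=\big(\E_n(u_r+v_r-2)^2\big)^{1/2}. \]
Since $\psi^2$ sums to one on each level, $\E_nu_r^2\leq1$ and $\E_nv_r^2\leq1$. Expanding the squares, we obtain
\begin{equation}\label{eq:first}
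\E_n\big[(u_r-1)^2+(v_r-1)^2\big]\leq2\,\E_n[2-u_r-v_r]\leq2\gamma_r(n).
\end{equation}
Consequently, for $|n-m|\leq2\ell$ the following bounds hold at time $n$:
\begin{equation}\label{eq:pq}
\|q_r-p\|_2\lesssim p\big(\sqrt{\gamma_r(n)}+\ell/m\big),\qquad
\|p_r+q_r-2p\|_2\lesssim p\big(\gamma_r(n)+\ell/m\big).
\end{equation}

\begin{proposition}\label{prop:static}
If $\mathcal I\subset[m/2,2m]$ consists of at least $\frac13\sqrt m$ consecutive integers, then
\[
\frac1{|\mathcal I|}\sum_{n\in\mathcal I}\sum_{r=0}^{k}\gamma_r(n)^2\lesssim k\rho^4,
\qquad
\frac1{|\mathcal I|}\sum_{n\in\mathcal I}\E_n(\lambda_0-\lambda_k)^2\lesssim\frac{k^2}{\rho^2}.
\]
In particular, the average of $\gamma_r(n)$ over $r\leq k$ and $n\in\mathcal I$ is $O(\rho^2)$.
\end{proposition}

\begin{proof}
\emph{Poissonization.} For $\theta^2\in[m/2,2m]$ let
$\Psi(\lambda)=e^{-\theta^2/2}\theta^{|\lambda|}d_\lambda/|\lambda|!$, extended by zero as before. Then $\Psi^2$ is the mixture of the Plancherel measures with $n\sim\Pois(\theta^2)$. We will prove
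\begin{equation}\label{eq:pois}
\begin{gathered}
\sum_{r\leq k}\sum_\lambda\big(\Psi(\lambda+e_r)+\Psi(\lambda-e_r)-2\Psi(\lambda)\big)^2\lesssim k\rho^4,\\
\sum_\lambda\Psi(\lambda)^2(\lambda_0-\lambda_k)^2\lesssim k^2/\rho^2,
\end{gathered}
\end{equation}
where $\lambda$ runs over Young diagrams. This suffices. Indeed, each $n\in[\theta^2,\theta^2+\sqrt m]$ has Poisson weight at least $cp$. On level $n$, the second difference divided by $\Psi(\lambda)$ equals
$\frac{\theta}{\sqrt{n+1}}u_r+\frac{\sqrt n}{\theta}v_r-2$. This differs from $u_r+v_r-2$ by $O(p)=O(\rho^2)$ in $L^2$. Finally, $\mathcal I$ is covered by $O(p|\mathcal I|)$ such intervals.

\smallskip
\emph{Wick's formula.} Consider the Hilbert space with an orthonormal basis $|S\rangle$ indexed by the sets $S\subset\Z$ which differ from $\{0,-1,-2,\dots\}$ in finitely many elements. Let $\#_x(S)$ be the number of elements of $S$ larger than $x$. Put $b_x|S\rangle=(-1)^{\#_x(S)}|S\setminus\{x\}\rangle$ if $x\in S$, and $b_x|S\rangle=0$ otherwise. Write $b(f)=\sum_xf(x)b_x$. Identifying $\lambda$ with the set $\{x_0,x_1,\dots\}$, we view $\Psi$ as a unit vector.

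Let $J_n=J_n(2\theta)$ be the Bessel functions, and let
$K(x,x')=\sum_{s\geq0}J_{x+s}J_{x'+s}$. This is an orthogonal projection of $\ell^2(\Z)$. For real, finitely supported $f_1,\dots,f_j$, Wick's formula states that
\begin{equation}\label{eq:wick}
\|b(f_1)\cdots b(f_j)\Psi\|^2=\det\big[\langle f_i,Kf_{i'}\rangle\big]_{i,i'\leq j};
\end{equation}
see \cite[Theorem~1 with its proof, and Corollary~1]{Oko}. It expresses the fact that $\Psi$ is the wedge product of the orthonormal vectors $x\mapsto J_{x+s}$, $s\geq0$. In particular $\Psi^2$ is determinantal with kernel $K$.

Let $f_x=\ind_{\{x+1\}}+\ind_{\{x-1\}}-2\cdot\ind_{\{x\}}$. The recurrence $J_{n+1}+J_{n-1}=nJ_n/\theta$ gives
\[
\mathcal E(x):=\|b(f_x)\Psi\|^2=\theta^{-2}\sum_{n\geq x}(n-2\theta)^2J_n^2.
\]
Given $\lambda$ and $r$, take $x=x_r$ and $S=\{x_t:t\neq r\}$. The second difference in \eqref{eq:pois} is $(-1)^r$ times the coefficient of $|S\rangle$ in $b(f_x)\Psi$. The map $(\lambda,r)\mapsto(x,S)$ is injective, and $\#_x(S)=r$. Hence the first sum in \eqref{eq:pois} is at most
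\begin{equation}\label{eq:sumx}
\sum_x\mathcal E(x)\,\PP_x(\#_x\leq k),
\end{equation}
where $\PP_x$ is the law given by the normalized squared coefficients of $b(f_x)\Psi$.

By \eqref{eq:wick} and the Schur complement formula, $\PP_x$ is determinantal with kernel $K'=K-(Kf_x\otimes Kf_x)/\mathcal E(x)$. Both $K'$ and $K-K'$ are orthogonal projections, and the latter has rank one. Let $\nu(x)=\sum_{x'>x}K(x',x')$. The mean of $2^{-\#_x}$ under $\PP_x$ is the determinant of $1-K'/2$ restricted to $(x,\infty)$, which is at most $e^{(1-\nu(x))/2}$. Therefore
\begin{equation}\label{eq:few}
\PP_x(\#_x\leq k)\leq2^ke^{(1-\nu(x))/2}.
\end{equation}
The same bound holds for the law $\Psi^2$.

\smallskip
\emph{Bessel estimates.} Parseval's identity for $\sum_nJ_nz^n=e^{\theta(z-1/z)}$ gives
\[
\mathcal L(a):=\sum_nJ_n^2e^{a(n-2\theta)}
=\frac1{2\pi}\int_{-\pi}^{\pi}e^{4\theta\sinh(a/2)\cos\varphi-2\theta a}\,d\varphi.
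\]
For $0<a\leq2\theta^{-1/3}$ we have $4\theta\sinh(a/2)=2\theta a+O(1)$, and so $\mathcal L(a)\asymp\min(1,(\theta a)^{-1/2})$. Fix $y=k^{2/3}\theta^{1/3}\in[\theta^{1/3},\theta]$ and $a=1/y$. Then $y\asymp k/\rho$ and $(\theta a)^{-1/2}\asymp\rho$. We write $x=2\theta-zy$ with $z\in\R$.

Let $n\geq x$ and $t=n-2\theta$. If $z\geq0$, then $t^2\lesssim a'^{-2}e^{a't}$ with $a'=a/(1+z)$, because $a't\geq-1$. If $z<0$, then $t^2\lesssim a^{-2}e^{-|z|/2}e^{at}$. Thus
\begin{equation}\label{eq:E}
\mathcal E(x)\lesssim\rho^5(1+z)^{5/2}\quad(z\geq0),\qquad
\mathcal E(x)\lesssim\rho^5e^{-|z|/2}\quad(z<0).
\end{equation}

For a large absolute constant $A$, the terms with $n<2\theta-Ay$ contribute at most $e^{-A/2}\mathcal L(a/2)\leq\frac12\mathcal L(a)$ to $\mathcal L(a)$. By the Cauchy--Schwarz inequality,
\[
K(x,x)=\sum_{n\geq x}J_n^2\geq\frac{\mathcal L(a)^2}{4\mathcal L(2a)}\gtrsim\rho\qquad\text{for }z\geq A.
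\]
Hence $\nu(x)\geq ck(z-A-1)$. The probabilities in \eqref{eq:few} are therefore at most $Ce^{-cz}$ for $z\geq0$. Together with \eqref{eq:E}, this bounds \eqref{eq:sumx} by $Cy\rho^5\asymp k\rho^4$.

Under $\Psi^2$, the event $\#_x\leq k$ means that $x_k\leq 2\theta-zy$. As we have just seen, it has probability at most $Ce^{-cz}$. In the other direction, take $a_0=\theta^{-1/3}$. For $z\geq0$,
\[
\PP(x_0\geq2\theta+zy)\leq\sum_{x'\geq2\theta+zy}K(x',x')
\leq\mathcal L(a_0)\sum_{x'\geq2\theta+zy}e^{-a_0(x'-2\theta)}\lesssim e^{-z}.
\]
So the second moment of $x_0-x_k$ is $O(y^2)$. Since $0\leq\lambda_0-\lambda_k\leq x_0-x_k$, this finishes the proof of \eqref{eq:pois}.
\end{proof}

\subsection{A random starting time}

Let $M=\lfloor m^{2/5}\rfloor$. Let $Z$ be independent of the growth process, with law
\[ \pi(j)\propto\exp\big(-|j|\,m^{-1/3}\big),\qquad j\in\Z,\quad|j|\leq M. \]

\begin{lemma}\label{lem:shift}
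We have $\delta(W_m,W_{m+Z})\lesssim\eps_1\sqrt k\,m^{-1/6}$.
\end{lemma}

\begin{proof}
Let $|n-m|\leq M$ and $n<t\leq n+\ell$. Encode the first $n+\ell+1$ steps by a standard tableau. Its probability depends only on its shape. Consider the involution which exchanges the entries $t$ and $t+1$ if their boxes are not adjacent, and does nothing otherwise. It preserves the law of the tableau.

Let $\mathcal V_t$ be the event that $t$ lies in a row $r<k$ and $t+1$ lies directly above it. Outside $\mathcal V_t$ the involution exchanges $R^{(t)}$ and $R^{(t+1)}$, since adjacent boxes then carry equal letters. So the two words obtained from $(R^{(n+1)},\dots,R^{(n+\ell+1)})$ by deleting $R^{(t)}$ and by deleting $R^{(t+1)}$ are at distance at most $\PP(\mathcal V_t)$. It follows that $\delta(W_n,W_{n+1})\leq\sum_t\PP(\mathcal V_t)$.

If $G_r=0$ then $v_r=0$. By \eqref{eq:first} this has probability at most $2\gamma_r$ at any given time. Therefore
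\[
\PP(\mathcal V_t)=\sum_{r<k}\ \sum_{\substack{|\mu|=t-1\\ \mu_r=\mu_{r+1}}}
\frac{\psi(\mu)\,\psi(\mu+e_r+e_{r+1})}{\sqrt{t(t+1)}}
\leq\frac1t\sum_{r<k}\big(\gamma_r(t-1)+\gamma_r(t+1)\big).
\]
Proposition~\ref{prop:static} now gives $\delta(W_n,W_{n+1})\lesssim\ell k\rho^2/m$. Multiplying by $\E|Z|\lesssim m^{1/3}$ proves the lemma.
\end{proof}

\subsection{One step with a hidden row}

Fix $r<k$. For $0\leq i\leq\ell$ let $\eta_i$ be the sequence of all row lengths of $\lambda^{(m+Z+i)}$ except that of row $r$. A \emph{state} is a pair $(i,\eta)$ with $\PP(\eta_i=\eta)>0$.

Given a state, let $\lambda(j)$ be the integer sequence which agrees with $\eta$ outside row $r$ and has sum $n(j)=m+i+j$. Thus $\lambda(j+1)=\lambda(j)+e_r$. The set of $j$ for which $\lambda(j)$ is a diagram is an interval. Define vectors in $\ell^2(\Z)$ by
\[ F(j)=\sqrt{\pi(j)}\,\psi(\lambda(j)),\qquad \phi=F/\|F\|. \]
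Then $\|F\|^2=\PP(\eta_i=\eta)$, and $\phi^2$ is the conditional law of $Z$. We write $\E_\phi$, $\Var_\phi$, $\Cov_\phi$ and $\|\cdot\|_\phi$ for the expectation, variance, covariance and $L^2$ norm under this law. Functions of a diagram are evaluated at $\lambda(j)$.

Let $i<\ell$. A growth in row $s$ leads to $(i+1,\eta+e_s)$ if $s\neq r$, and to $(i+1,\eta)$ if $s=r$. Denote the corresponding vectors by $F^s$ and $\phi^s$. Let $j_*$ be the smallest point in the support of $F$, and put
\[
a_s=\frac{\|F^s\|}{\|F\|\sqrt{n(j_*)+1}},\qquad
\beta_s=1-\langle\phi,\phi^s\rangle,\qquad
\kappa(j)=\sqrt{\frac{n(j_*)+1}{n(j)+1}},\qquad a=\sum_sa_s.
\]
Rows with $F^s=0$ have $a_s=0$, and terms with a factor $a_s=0$ are omitted. By the definitions,
\begin{equation}\label{eq:step}
p_s\,\phi=a_s\,\kappa\,\phi^s\qquad\text{on the support of }\phi.
\end{equation}
On this support $1\leq1/\kappa\leq1+C\tau$, where $\tau=m^{-3/5}$.

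All errors will be measured by
\[
\Xi_i=\big(|u_r+v_r-2|+pG_r\big)\big(\lambda^{(m+Z+i)}\big)+m^{-1/3}+m\ind_{|Z|=M},
\qquad \iota_i=\|\Xi_i\|_2+\|\Xi_{i+1}\|_2.
\]
These quantities depend on $r$. We have $\sum_{r<k}G_r^2\leq(\lambda_0-\lambda_k)^2$ and $p^2k^2/\rho^2=\rho^4$. Also, $\PP(|Z|=M)$ decays faster than any power of $m$. So Proposition~\ref{prop:static}, applied for each value of $Z$, gives
\begin{equation}\label{eq:iota}
p\sum_{r<k}\sum_{i<\ell}\iota_i^2\lesssim Tk\rho^4.
\end{equation}

\begin{lemma}\label{lem:onestep}
For the random state $(i,\eta_i)$ with $i<\ell$,
\begin{gather*}
\Big\|\sum_sa_s\beta_s\Big\|_2+\|a-1\|_2\lesssim p\,\iota_i,\qquad
\E\sum_sa_s\beta_s^2\lesssim p\,\iota_i^2,\\
\|a_r/p-1\|_2\lesssim\iota_i+\ell/m.
\end{gather*}
\end{lemma}

\begin{proof}
For a state put $I=\E_\phi\Xi_i$. Then $\|I\|_2\leq\|\Xi_i\|_2$ and $\tau^2\leq pI$. The estimates \eqref{eq:uv}, \eqref{eq:zeta} and \eqref{eq:var} below involve only one state, and hold for $i=\ell$ too.

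\smallskip
\emph{Step 1: the row $s=r$.} Let $\Gamma=\|F^r\|/\|F\|$. Shifting the summation index gives
\[
\|F^r\|^2=\sum_j\pi(j)\psi(\lambda(j+1))^2\leq e^{m^{-1/3}}\|F\|^2+\pi(M)\psi(\lambda(M+1))^2.
\]
If the last term is nonzero, then $\lambda(M)$ is a diagram. The term then equals $F(M)^2u_r(\lambda(M))^2$, which is at most $2mF(M)^2$ because $p_r\leq1$. Hence $\E_\phi u_r^2\leq\Gamma^2\leq1+CI$. In the same way $\E_\phi v_r^2\leq1+CI$. As in \eqref{eq:first}, it follows that
\begin{equation}\label{eq:uv}
\E_\phi\big[(u_r-1)^2+(v_r-1)^2\big]\lesssim I.
\end{equation}
Moreover,
\[ \Gamma(1-\beta_r)=\E_\phi u_r\geq2-I-\E_\phi v_r\geq1-CI. \]
So $|\Gamma-1|$ and $\Gamma\beta_r$ are $O(I)$, and so is $\beta_r\leq\Gamma\beta_r+|\Gamma-1|$. Since $a_r=p\,\Gamma\,(1+O(\ell/m))$, this proves the last claim of the lemma. It also gives $a_r\beta_r\lesssim pI$ and $a_r\beta_r^2\lesssim pI^2$.

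\smallskip
\emph{Step 2: monotonicity.} For $s\neq r$ let $\zeta_s=1/(x_s-x_r)$. By \eqref{eq:frob}, $u_rv_r\leq(1+1/n(j))(1-\zeta_s^2)$. Also $1-u_rv_r=(2-u_r-v_r)-(u_r-1)(v_r-1)$. So \eqref{eq:uv} implies
\begin{equation}\label{eq:zeta}
\E_\phi\zeta_s^2\lesssim I.
\end{equation}
On the support of $\phi$, the function $\zeta_s$ increases with $j$. By \eqref{eq:frob},
\[ p_s=c_s(1+\zeta_s),\qquad q_s=c_s'(1-\zeta_s)/n(j), \]
where $c_s,c_s'\geq0$ do not depend on $j$. Thus for all $s\neq r$ the function $p_s$ is nondecreasing and $q_s$ is nonincreasing. Two functions of $j$ which are monotone in the same direction have nonnegative covariance. Since $\sum_{s\neq r}p_s=1-p_r$, and likewise for $q$, we get
\begin{equation}\label{eq:var}
\Var_\phi p_s\leq\Var_\phi p_r\lesssim p^2I,\qquad
\Var_\phi q_s\leq\Var_\phi q_r\lesssim p^2I.
\end{equation}
Here the bounds for row $r$ follow from \eqref{eq:uv}, because $n(j)$ is constant up to a factor $1+O(\tau)$.

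For a nonzero function $g\geq0$ on the support of $\phi$, put
\[ \sigma(g)^2=\min_{t\in\R}\E_\phi(tg-1)^2=\frac{\Var_\phi g}{\|g\|_\phi^2}. \]
Suppose that a unit vector $\phi'$ is a positive multiple of $\vartheta g\phi$, where $\vartheta$ is a function with $|\vartheta-1|\lesssim\tau$. Then
\begin{equation}\label{eq:angle}
1-\langle\phi,\phi'\rangle\leq1-\langle\phi,\phi'\rangle^2=\sigma(\vartheta g)^2\lesssim\sigma(g)^2+\tau^2.
\end{equation}

\smallskip
\emph{Step 3: the rows $s\notin\{r-1,r\}$.} For such $s$ the support of $\phi^s$ is contained in that of $\phi$. So \eqref{eq:step} gives $a_s\phi^s=p_s\phi/\kappa$, and $a_s\leq2\|p_s\|_\phi$. We have $\sigma(p_s)^2\leq\E_\phi\zeta_s^2\lesssim I$. By \eqref{eq:angle},
\[
\beta_s\lesssim I,\qquad a_s\beta_s\lesssim\|p_s\|_\phi\,\sigma(p_s)^2+\tau^2\|p_s\|_\phi.
\]
For $s=r+1$, \eqref{eq:var} gives $\|p_s\|_\phi\sigma(p_s)^2=(\Var_\phi p_s)^{1/2}\sigma(p_s)\lesssim pI$.

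For $|s-r|\geq2$ we have $c_s/2\leq p_s\leq3c_s/2$, so the norms $\|p_s\|_\phi$ of these rows sum to at most $3$. Let $\zeta=\zeta_{r-1}+\zeta_{r+1}$, with $\zeta_{-1}=0$. The derivative of $\zeta-\zeta_s$ in $x_r$ is $\zeta_{r-1}^2+\zeta_{r+1}^2-\zeta_s^2\geq0$. Hence
\[
\|p_s\|_\phi\sigma(p_s)^2\leq2c_s\Var_\phi\zeta_s=2\Cov_\phi(p_s,\zeta_s)\leq2\Cov_\phi(p_s,\zeta).
\]
The covariances on the right are nonnegative for all $s\neq r$. Their sum is $-\Cov_\phi(p_r,\zeta)$, which is $O(pI)$ by \eqref{eq:zeta} and \eqref{eq:var}. Altogether the rows of this step contribute $O(pI)$ to $\sum a_s\beta_s$ and $O(pI^2)$ to $\sum a_s\beta_s^2$.

\smallskip
\emph{Step 4: the row $s=r-1$, when $r\geq1$.} Now the support of $\phi$ is contained in that of $\phi^s$. We argue backwards from the state $(i+1,\eta+e_s)$, and denote its value of $I$ by $I'$. With all functions evaluated in that state, $F=v_sF^s$. Step 2, applied in that state, gives $\sigma(q_s)^2\lesssim\E_{\phi^s}\zeta_s^2+\tau^2\lesssim I'$. By \eqref{eq:angle} and \eqref{eq:var},
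\[
\beta_s\lesssim I',\qquad
\frac{\|F\|}{\|F^s\|}\,\beta_s\lesssim p^{-1}\|q_s\|_{\phi^s}\big(\sigma(q_s)^2+\tau^2\big)\lesssim I'.
\]
Since $a_s\asymp p\|F^s\|/\|F\|$, we obtain
\[
\|F\|^2(a_s\beta_s)^2\lesssim p^2\|F^s\|^2I'^2,\qquad
\|F\|^2a_s\beta_s^2\lesssim p\,\|F^s\|^2I'^2.
\]
The map $\eta\mapsto\eta+e_s$ is injective. Summing over $\eta$ therefore gives $\|a_s\beta_s\|_2\lesssim p\iota_i$ and $\E[a_s\beta_s^2]\lesssim p\iota_i^2$.

\smallskip
\emph{Step 5: the sum $a$.} By \eqref{eq:step}, $a-\sum_sa_s\beta_s=\E_\phi[1/\kappa]$. Since $\lambda(j_*)$ is a diagram, $j-j_*\leq G_r(\lambda(j))$. Hence $0\leq1/\kappa-1\leq G_r/m$, and
\[ 0\leq a-1\leq pI+\sum_sa_s\beta_s. \]
Steps 1, 3 and 4 now give the remaining claims.
\end{proof}

\subsection{Asymptotic independence}

\begin{proposition}\label{prop:entropy}
We have
\[
D\big(W_{m+Z}\,\big\|\,\overline W\big)\lesssim\eps_1^2,\qquad
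D\big((W_m,\lambda^{(m+\ell)})\,\big\|\,(\overline W,\overline\lambda)\big)\lesssim\eps_2^2.
\]
\end{proposition}

\begin{proof}
For the second bound, reveal first the diagram and then the letters in reverse order. The conditional probability that $R^{(n)}=r$ is a conditional expectation of $q_r(\lambda^{(n)})$. By the chain rule, Lemma~\ref{lem:letter}, \eqref{eq:h} and Jensen's inequality, the entropy is at most
\[ 5p\sum_{m<n\leq m+\ell}\ \sum_{r<k}\E_n(q_r/p-1)^2. \]
This is $O(Tk\rho^2)$ by \eqref{eq:pq} and Proposition~\ref{prop:static}. We turn to the first bound.

\smallskip
\emph{The conditional law of the hidden row.} Fix $r<k$ and let $\mathcal G_i$ be generated by $\eta_0,\dots,\eta_i$. It determines the first $i$ letters of $W_{m+Z}$, because row $r$ grows exactly when $\eta$ does not change. Write $\phi_i,\kappa_i$ for the vectors of the state $(i,\eta_i)$. Let $f_0=\phi_0$, and let $f_{i+1}$ be the restriction of $\kappa_if_i$ to the support of $\phi_{i+1}$. Then $f_i\geq0$ and $\|f_i\|\leq1$. Put $X_i=\langle f_i,\phi_i\rangle$. We claim that $X_i\in(0,1]$ almost surely, and that
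\[ \PP(Z=j\mid\mathcal G_i)=f_i(j)\phi_i(j)/X_i. \]
This is clear for $i=0$. Suppose it holds for $i$. By the Markov property and \eqref{eq:step}, the conditional probability that $Z=j$ and that the next box lies in row $s$ equals $a_s\kappa_i(j)f_i(j)\phi^s(j)/X_i$. This proves the claim for $i+1$.

Drop the index $i$, and put $X^s=\langle\kappa f,\phi^s\rangle\in[0,1]$ and $z_s=X^s/X$. The same calculation shows that, given $\mathcal G_i$, row $s$ grows with probability $a_sz_s$, and that in this case $X_{i+1}=X^s$. In particular $\sum_sa_sz_s=1$.

Let $Y=1-X$. Then $\|f-\phi\|^2\leq2Y$ and $\|\phi^s-\phi\|^2=2\beta_s$. Moreover,
\[ X^s-X=\langle(\kappa-1)f,\phi^s\rangle+\langle f-\phi,\phi^s-\phi\rangle-\beta_s. \]
Therefore
\begin{equation}\label{eq:jump}
(X^s-X)^2\lesssim\tau^2+Y\beta_s+\beta_s^2.
\end{equation}

\smallskip
\emph{The Lyapunov function.} Let $\Omega(X)=X-1-\log X$, so that $\Omega(X)\geq Y^2/2$. Using $\sum a_sz_s=1$ we find
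\begin{align*}
\E[\Omega(X_{i+1})\mid\mathcal G_i]-\Omega(X)
&=\sum_sa_sz_s\big[X(z_s-1)-\log z_s\big]\\
&=(a-1)Y+\sum_sa_s\big[X(z_s-1)^2-h(z_s)\big].
\end{align*}
For $0\leq z\leq1/X$ we have
\[ X(z-1)^2\leq\tfrac12h(z)+e^3X^2(z-1)^2. \]
Indeed, for $z\geq e^3$ the left-hand side is at most $z\leq h(z)/2$. For $z<e^3$, combine \eqref{eq:h} with $X\leq\frac14e^{-3}+e^3X^2$.

Put $\omega_i=\E\,\Omega(X_i)$. This is finite, $\omega_0=0$, and $\|Y\|_2\leq\sqrt{2\omega_i}$. By \eqref{eq:jump} and Lemma~\ref{lem:onestep},
\begin{align*}
\omega_{i+1}-\omega_i+\tfrac12\E[a_rh(z_r)]
&\lesssim\E\Big[Y(a-1)+Y\sum_sa_s\beta_s+\sum_sa_s\beta_s^2+a\tau^2\Big]\\
&\lesssim p\,\iota_i\sqrt{\omega_i}+p\,\iota_i^2.
\end{align*}
For the term $a\tau^2$ we used $\tau^2\leq\min(p\iota_i^2,\iota_i)$.

Let $B=p\sum_{i<\ell}\iota_i^2$ and $\omega^*=\max_i\omega_i$. Then $p\sum_i\iota_i\leq\sqrt{TB}$. Summing over $i$ gives $\omega^*\lesssim\sqrt{\omega^*TB}+B$, and so $\omega^*\lesssim TB$. Summing once more, we obtain
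\begin{equation}\label{eq:dissip}
\sum_{i<\ell}\E[a_rh(z_r)]\lesssim TB.
\end{equation}

\smallskip
\emph{Summation over the rows.} Apply the chain rule to the letters of $W_{m+Z}$ in their natural order. The conditional probability of the letter $r$ is a conditional expectation of $a_rz_r$, computed with row $r$ hidden. By Lemma~\ref{lem:letter}, Jensen's inequality and \eqref{eq:h},
\[
D(W_{m+Z}\|\overline W)\leq5\sum_{r<k}\sum_{i<\ell}p\,\E\,h\Big(\frac{a_rz_r}p\Big)
\leq5\sum_{r<k}\sum_{i<\ell}\E\Big[2a_rh(z_r)+p\Big(\frac{a_r}p-1\Big)^2\Big].
\]
By \eqref{eq:dissip}, Lemma~\ref{lem:onestep} and \eqref{eq:iota}, this is $O(T^2k\rho^4+kT^3/m)$. Finally, \eqref{eq:standing} gives $T/m\leq m^{-2/3}\leq\rho^4$.
\end{proof}

\subsection{The remaining dependence between the steps}

Suppose that exactly $w$ out of $\ell$ numbers $\ind_n\in\{0,1\}$ are equal to one. Then
\begin{equation}\label{eq:chi}
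\sum_{n\neq n'}(\ind_n-p)(\ind_{n'}-p)=(w-T)^2-(1-2p)w-Tp=:\chi(w).
\end{equation}

\begin{lemma}\label{lem:lower}
There are absolute constants $A\geq1$ and $c_*>0$ for which the following holds. Let $L=\lceil A/\rho\rceil$ and $g_r=\min(G_r,L)$. Let $|n_0-m|\leq M$, $n_1=n_0+\ell$ and $w_r=\lambda_r^{(n_1)}-\lambda_r^{(n_0)}$. Then
\[
\sum_{r<k}\E\big[(w_r-T)\,g_r(\lambda^{(n_1)})\big]\geq\frac{kT}3,\qquad
\sum_{r<k}\E\chi(w_r)\leq-c\,kT^2\rho^2.
\]
\end{lemma}

\begin{proof}
In this proof the constants $C$ and the implied constants do not depend on $A$ or $c_*$. Let $\Av$ denote the average over $r<k$ and $n_0<n\leq n_1$.

Put $y_r(n)=\E_n[(v_r-1)g_r]$. The substitution $\lambda=\mu+e_r$ gives
$\E_n[v_rg_r]=\E_{n-1}[u_r(g_r+\ind_{G_r<L})]$. Hence
\[
y_r(n)+y_r(n-1)=\E_{n-1}[u_r\ind_{G_r<L}]+\E_{n-1}[(u_r+v_r-2)g_r]-(\E_ng_r-\E_{n-1}g_r).
\]
The first term on the right is at least $1-\E_{n-1}G_r/L-\sqrt{2\gamma_r(n-1)}$. The second has modulus at most $L\gamma_r(n-1)$. The third is $O(p)$, since a given row grows with probability $O(p)$. Also $|y_r|\leq2L$, so the averages of $y_r(n)$ and $y_r(n-1)$ differ by $O(L/\ell)=O(A\rho^2)$. Proposition~\ref{prop:static} therefore gives
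\[ \Av y_r(n)\geq\tfrac12-C/A-CA\rho. \]

Let $\hat g_r=g_r(\lambda^{(n_1)})$. The change of $G_r$ between times $n$ and $n_1$ is the sum of a martingale with second moment $O(T)$ and of the drift $\sum_{n\leq t<n_1}(p_r-p_{r+1})(\lambda^{(t)})$. By \eqref{eq:first},
\[
\|\hat g_r-g_r(\lambda^{(n)})\|_2\lesssim\sqrt T+p\sum_{n_0\leq t<n_1}\big(\sqrt{\gamma_r(t)}+\sqrt{\gamma_{r+1}(t)}\big).
\]
The average of the square of the right-hand side is $O(T+T^2\rho^2)=O(T)$. So replacing $g_r(\lambda^{(n)})$ by $\hat g_r$ changes $\Av y_r(n)$ by $O(\rho\sqrt T)$. Replacing $v_r$ by $q_r/p$ changes it by a further $O(L\ell/m)$. Thus
\[
\Av\E\big[(q_r(\lambda^{(n)})/p-1)\,\hat g_r\big]\geq\tfrac12-C/A-CA\sqrt{c_*}\geq\tfrac13,
\]
if we choose $A$ large and then $c_*$ small. The conditional probability of $R^{(n)}=r$, given the process from time $n$ on, is $q_r(\lambda^{(n)})$. So this is the first claim.

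Let $B_r=\sum_{n_0<n<n_1}(q_r(\lambda^{(n)})-p)$. The omitted terms with $n=n_1$ contribute $O(kpL)=O(kA\rho^2)$ to the first claim. Hence $\sum_r\E[B_r\hat g_r]\geq kT/4$ for small $c_*$. By the Cauchy--Schwarz inequality,
\[ \sum_{r<k}\E B_r^2\geq\frac{kT^2}{16L^2}\geq\frac{kT^2\rho^2}{64A^2}. \]
By \eqref{eq:chi} and the Markov property,
\[
\E\chi(w_r)=2\sum_{n_0<n\leq t<n_1}\E\big[(q_r(\lambda^{(n)})-p)(p_r(\lambda^{(t)})-p)\big].
\]
Write $p_r-p=-(q_r-p)+(p_r+q_r-2p)$. The first summand contributes at most $-\E B_r^2$. By \eqref{eq:pq}, Proposition~\ref{prop:static} and the Cauchy--Schwarz inequality, the contribution of the second, summed over $r$, is at most
\[ CkT^2\rho\,(\rho^2+\ell/m)\leq C\sqrt{c_*}\,kT^2\rho^2. \]
Decreasing $c_*$ once more gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:word}}\label{sec:proofword}

\begin{proof}
We first prove \eqref{eq:A} for $\eps_1\leq c_1$ and \eqref{eq:B} for $\eps_2\leq c_1$, where $c_1$ is a small absolute constant. In both cases \eqref{eq:standing} holds, because $T\rho^2\leq\eps_1\leq\eps_2^2$. Also $k\lesssim m^{2/7}$, so Lemma~\ref{lem:shift} gives
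\begin{equation}\label{eq:negl}
\delta(W_m,W_{m+Z})\lesssim m^{-1/42}\eps_1.
\end{equation}
Both upper bounds now follow from Proposition~\ref{prop:entropy} and Pinsker's inequality.

For the lower bounds let $w_r$ be the number of occurrences of the letter $r$ in a word. Consider the statistics
\[
S_1=-\frac1{T\sqrt k}\sum_{r<k}\chi(w_r),\qquad
S_2=\frac1{L\sqrt{kT}}\sum_{r<k}(w_r-T)\,g_r(\lambda).
\]
Both have mean zero for $(\overline W,\overline\lambda)$. By Lemma~\ref{lem:lower}, the mean of $S_1$ for $W_{m+Z}$ is at least $c\eps_1$, and the mean of $S_2$ for $(W_m,\lambda^{(m+\ell)})$ is at least $c\eps_2$.

We check the moment condition of Lemma~\ref{lem:test}. The counts $(w_r)_{r<k}$ of $\overline W$ have a density with respect to $k$ independent $\Pois(T)$ variables. It equals
\[
\frac{\PP\big(\Pois(\ell(1-kp))=\ell-\sum_rw_r\big)}{\PP(\Pois(\ell)=\ell)},
\]
which is $O(1)$ because $kp\leq\frac12$. So we may take the $w_r$ to be independent $\Pois(T)$. The variables $-\chi(w_r)/T$ are then independent and at most $3$. They have mean $-p$ and uniformly bounded fourth moments. Since $p\sqrt k\leq1$, it follows that $\E S_1^4\lesssim1$ and $\E e^{2S_1}\leq(1+C/k)^k\lesssim1$. Since $0\leq g_r/L\leq1$, the Laplace transform of the Poisson law gives $\E e^{\pm2S_2}\lesssim1$ for every fixed $\lambda$.

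Lemma~\ref{lem:test}, Proposition~\ref{prop:entropy} and \eqref{eq:negl} now give both lower bounds. Note that $S_1$ depends only on the counts.

It remains to prove constant lower bounds for larger $\eps_1$ and $\eps_2$. Decreasing $k$ merges letters, so it increases neither distance. Decreasing $\ell$ does not increase the distance \eqref{eq:A}. If $\eps_1>c_1$, decrease $k$ and $\ell$ one unit at a time, keeping $k\geq1$ and $\ell\geq\frac12\sqrt m$, until $\eps_1\in[c_1/3,c_1]$. This is possible for large $m$, and proves \eqref{eq:A}.

If $\eps_2>c_1$, decrease only $k$. Either we reach $\eps_2\in[c_1/2,c_1]$, or we reach $k=1$ with $\eps_1=\eps_2^2>c_1^2$. In the latter case \eqref{eq:B} follows from \eqref{eq:A}.
\end{proof}

\section{Proofs of the main results}

In this section $T\geq1$ has the same meaning as in the introduction, and $\eps=Tk^{7/6}n^{-1/3}$. For the upper bounds we may assume that $\eps\leq1$. Then $T\leq n^{1/3}$, $k\leq n^{2/7}$ and
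\begin{equation}\label{eq:small}
\sqrt{kT^3/n}\leq\eps.
\end{equation}
By Lemma~\ref{lem:letter} and Pinsker's inequality, for $kp\leq\frac12$ and $kp'\leq1$,
\begin{equation}\label{eq:rate}
\delta\big(Q_{p'}^{\otimes\ell},Q_p^{\otimes\ell}\big)\lesssim\sqrt{\ell kp}\;|p'/p-1|.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}
Let $\eps\leq1$. Define $\overline\Delta_n$ on $[-T,T]$ in the same way as $\Delta_n$, but from independent letters with law $Q_{1/\sqrt n}$. The points $0,t_1,\dots,t_d$ cut out at most $d$ bounded intervals. Take one of them, of length $s$. Its number of finite letters has law $\Bin(b,k/\sqrt n)$ with $|b-s\sqrt n|\leq1$. By \eqref{eq:BH}, this law is within $2k/\sqrt n$ of $\Pois(ks)$. Given their number, the finite letters are independent and uniform, just like the labels of the jumps of $\mathbf N$. Different intervals are independent, so
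\begin{equation}\label{eq:iid}
\delta\Big(\big(\overline\Delta_n(t_i)\big)_{i\leq d},\big(\mathbf N(t_i)\big)_{i\leq d}\Big)
\leq\frac{2dk}{\sqrt n}\leq2d\,n^{-1/6}\eps.
\end{equation}

For the upper bound, apply \eqref{eq:A} with $m=n_{-T}$ and $\ell=n_T-m$. Then change the letter probability from $m^{-1/2}$ to $n^{-1/2}$, using \eqref{eq:rate} and \eqref{eq:small}. This shows that the entire trajectories of $\Delta_n$ and $\overline\Delta_n$ on $[-T,T]$ are at distance $O(\eps)$. Now use \eqref{eq:iid}.

For the lower bound, let $\eps$ be arbitrary. Choose $1\leq k'\leq k$ and $1\leq T'\leq T$ such that $\eps'=T'k'^{7/6}n^{-1/3}$ satisfies $\min(1,\eps)\lesssim\eps'\leq c_1$. Keep only the bottom $k'$ rows, and take all $t_i$ equal to $T'$. Apply the last assertion of Theorem~\ref{thm:word} with $m=n$ and $\ell=\lfloor T'\sqrt n\rfloor$. It gives $\delta(\Delta_n(T'),\overline\Delta_n(T'))\gtrsim\eps'$. By \eqref{eq:iid} with $d=1$, replacing $\overline\Delta_n(T')$ by $\mathbf N(T')$ changes this distance by at most $2n^{-1/6}\eps'$.
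\end{proof}

\subsection{Proof of Corollary~\ref{cor:ham}}

\begin{proof}
We use the symmetry between the two tableaux, as in \cite[Section~3.3]{MMS}. Constants may now depend on $w$, and we may assume that $n$ is large. Let $\sigma$ be the permutation which records the relative order of $\xi_1,\dots,\xi_n$. It is uniform and independent of the order statistics. The tableau $P^{(n)}$ arises from the insertion tableau of $\sigma$ when each entry $i$ is replaced by the $i$-th order statistic. The insertion tableau of $\sigma$ is the recording tableau of $\sigma^{-1}$, so it encodes $n$ steps of a Plancherel growth process.

Let $m$ of the points $\xi_i$ lie to the left of $[w-T/\sqrt n,\,w+T/\sqrt n]$, and let $\ell$ of them lie inside. Given the order statistics, the rows of these $\ell$ points form a word distributed as $W_m$. By Chebyshev's inequality, $m\geq wn/2$ and $\ell\leq3T\sqrt n$, except with probability $O(n^{-1/2})$.

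On this event apply \eqref{eq:A} to words of length $\lceil3T\sqrt n\rceil$. It allows us to replace the letters by independent ones at a cost $O(\eps)$. By \eqref{eq:rate}, changing the letter probability to $(wn)^{-1/2}$ costs $O(\sqrt{kT}\,|m-wn|/n)$. Since $\E|m-wn|\lesssim T\sqrt n$, the mean of this cost is $O(\eps)$ by \eqref{eq:small}.

After these replacements, the number of points in the window which carry a finite letter is $\Bin(n,q)$ with $q=2Tk/(n\sqrt w)$. Given this number, their positions and letters are independent and uniform. By \eqref{eq:BH} we may replace the binomial law by $\Pois(2Tk/\sqrt w)$ at a cost $q=O(\eps)$. After rescaling, this yields the required independent Poisson point processes.
\end{proof}

\begin{thebibliography}{MM\'S20}

\bibitem[AD95]{AD} D.~Aldous and P.~Diaconis, \emph{Hammersley's interacting particle process and longest increasing subsequences}, Probab. Theory Related Fields \textbf{103} (1995), 199--213.

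\bibitem[BBS20]{BBS} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen, \emph{Local stationarity of exponential last passage percolation}, arXiv:2001.03961.

\bibitem[BH84]{BH} A.~D.~Barbour and P.~Hall, \emph{On the rate of Poisson convergence}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 473--480.

\bibitem[BOO00]{BOO} A.~Borodin, A.~Okounkov and G.~Olshanski, \emph{Asymptotics of Plancherel measures for symmetric groups}, J. Amer. Math. Soc. \textbf{13} (2000), 481--515.

\bibitem[BF22]{BF} O.~Busani and P.~L.~Ferrari, \emph{Universality of the geodesic tree in last passage percolation}, Ann. Probab. \textbf{50} (2022), 90--130.

\bibitem[CH14]{CH} I.~Corwin and A.~Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.

\bibitem[Dau23]{Dau} D.~Dauvergne, \emph{Wiener densities for the Airy line ensemble}, arXiv:2302.00097.

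\bibitem[Joh01]{Joh} K.~Johansson, \emph{Discrete orthogonal polynomial ensembles and the Plancherel measure}, Ann. of Math. \textbf{153} (2001), 259--296.

\bibitem[MM\'S20]{MMS} M.~Marciniak, \L.~Ma\'slanka and P.~\'Sniady, \emph{Poisson limit theorems for the Robinson--Schensted correspondence and for the multi-line Hammersley process}, arXiv:2005.13824.

\bibitem[Oko01]{Oko} A.~Okounkov, \emph{Infinite wedge and random partitions}, Selecta Math. (N.S.) \textbf{7} (2001), 57--81.

\bibitem[Rom15]{Rom} D.~Romik, \emph{The Surprising Mathematics of Longest Increasing Subsequences}, Cambridge University Press, 2015.

\bibitem[R\'S15]{RS} D.~Romik and P.~\'Sniady, \emph{Jeu de taquin dynamics on infinite Young tableaux and second class particles}, Ann. Probab. \textbf{43} (2015), 682--737.

\bibitem[VK85]{VK} A.~M.~Vershik and S.~V.~Kerov, \emph{Asymptotics of the largest and the typical dimensions of irreducible representations of a symmetric group}, Funct. Anal. Appl. \textbf{19} (1985), 21--31.

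\end{thebibliography}

\end{document}
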